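# Wins minus losses: an elementary proof of the stochastic Max-Cut theorem for ranking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatziafratis, Mahdian and Ahmadian proved that, given $m$ random pairwise comparisons with error rate $\varepsilon$, their Max-Cut algorithm finds a ranking that agrees with at least $(0.642-0.4285\varepsilon)m$ of them, in expectation and with high probability. Their proof rests on a semidefinite rounding theorem for directed graphs with signed weights. We observe that the cut function in question is linear, so it is maximized by taking the items with more wins than losses. This gives a three-step proof, a linear-time algorithm, and the stronger bound $(3/4-\varepsilon/2)m$. The stronger bound also holds for the original algorithm, for which it is asymptotically sharp when $\varepsilon\le 1/2$.

## 1. The theorem and what was known

**The model.** A set $V$ of $n\ge2$ items has a hidden linear order. We receive $m\ge1$ independent comparisons. Each is made by choosing a uniformly random pair of distinct items, orienting it according to the hidden order, and reversing it with probability $\varepsilon$.

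We write the comparison "$a$ precedes $b$" as an arc $a\to b$, and count arcs with multiplicity. An ordering of $V$ *satisfies* this arc if it puts $a$ before $b$. The Maximum Acyclic Subgraph problem asks for an ordering that satisfies as many arcs as possible.

Our subject is the lead theorem of Chatziafratis, Mahdian and Ahmadian, which is the template for their other algorithmic results.

> **Theorem A** ([1, Theorem 3]). The Max-Cut algorithm of [1] satisfies at least $(0.642-0.4285\varepsilon)m$ comparisons in expectation. If $m=\Omega(\log n)$, this also holds with high probability.

**The known proof.** The algorithm finds a directed cut in a signed digraph and then orders each side at random. To find the cut, [1] extends the Goemans–Williamson semidefinite relaxation for directed cuts [7] to signed weights. It rounds the solution using the rotation of Feige and Goemans [6]. The analysis needs two trigonometric inequalities in three angles, whose constants $0.857$ and $0.9249$ are quoted from [6].

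I know of no other proof that covers all $m$. Stronger conclusions are known for denser samples, by more involved methods. Braverman and Mossel [3] find an optimal ordering when all pairs are compared and $\varepsilon<1/2$ is fixed. Makarychev, Makarychev and Vijayaraghavan [9] find an ordering that violates at most $(1+\delta)\mathrm{OPT}+n\operatorname{polylog}n$ arcs, where OPT is the minimum number of violations. Neither result gives Theorem A when $m=O(n)$.

### The new algorithm and result

Define the *score* of an item by
$$d(v)=\operatorname{outdeg}(v)-\operatorname{indeg}(v).$$
Let $S$ contain every item of positive score and no item of negative score. Items of score zero may go on either side. For an ordering $\sigma$ of $V$, let $\sigma_S$ list first $S$ and then $V\setminus S$, each in the order given by $\sigma$. Let $\bar\sigma$ be the reverse of $\sigma$.

- **Deterministic version.** Fix any $\sigma$ and output the better of $\sigma_S$ and $(\bar\sigma)_S$.
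- **Randomized version.** After choosing $S$, draw $\sigma$ uniformly at random and output $\sigma_S$.

Both versions take $O(n+m)$ time. Put
$$\alpha=\frac12+\frac{|1-2\varepsilon|}{4},$$
so that $\alpha=3/4-\varepsilon/2$ when $\varepsilon\le1/2$.

> **Theorem 1.** Let $n\ge 2$, $m\ge1$, $0\le\varepsilon\le1$ and $0<t\le1$.
>
> **(a)** Both versions satisfy at least $\alpha m$ comparisons in expectation.
>
> **(b)** The deterministic version satisfies at least $(\alpha-t)m$ comparisons with probability at least $1-e^{-2t^2m}$.
>
> **(c)** The randomized version does so with probability at least $1-5e^{-t^3\min(m,n)/350}$.
>
> **(d)** The algorithm of [1] is an instance of the randomized version. Hence (a) and (c) hold for it.

**Theorem 1 implies Theorem A.** For every $\varepsilon\in[0,1]$,
$$\alpha-(0.642-0.4285\varepsilon)>0.072 .$$
Indeed, on $[0,1/2]$ the difference equals $0.108-0.0715\varepsilon\ge0.07225$, and on $[1/2,1]$ it is increasing. Take $t=0.072$. If $m=\Omega(\log n)$, the failure probabilities in (b) and (c) are $n^{-\Omega(1)}$. The one in (b) is at most $e^{-m/100}$.

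Section 2 proves (a) and (b), which already give both guarantees of Theorem A with a linear-time algorithm. Section 3 proves (c) and (d), so that the guarantees apply to the original algorithm unchanged. The only outside result needed, beyond Markov's inequality, is the following.

**Hoeffding's inequality** [8]. If $X$ is a sum of $m$ independent random variables with values in $[0,1]$, then $\Pr[X\le \mathbb EX-tm]\le e^{-2t^2m}$ for every $t>0$.

**Credit and scope.** Identity (1) below is folklore. It appears, together with the choice of the positive-score set, in [2, Section 1]. Counting wins is Copeland's classical method; see [10] for recovery guarantees. Trying an ordering and its reverse is also standard [4]. The accounting in Step 2 and the median cut in Step 3 come from [1] and are proved again here.

What is new is the observation that (1) solves the cut problem of [1] exactly, together with the resulting proof and the sharp constant. I make no claim about the other results of [1]. These are the bound for general signed digraphs, which we no longer need; the algorithms based on undirected cuts; and the hardness reductions, since strengthened in [5].

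## 2. The proof

For $T\subseteq V$, let $w(T)$ be the number of arcs leaving $T$ minus the number of arcs entering $T$.

**Step 1: $S$ maximizes $w$.** Summing over arcs and then regrouping by items gives
$$w(T)=\sum_{a\to b}\bigl(\mathbf 1_T(a)-\mathbf 1_T(b)\bigr)=\sum_{v\in T}d(v).\tag{1}$$
Hence $w(S)\ge w(T)$ for every $T$.

**Step 2: the algorithm satisfies $(m+w(S))/2$ arcs.** Consider the two orderings $\sigma_S$ and $(\bar\sigma)_S$. An arc leaving $S$ is satisfied by both, an arc entering $S$ by neither, and any other arc by exactly one. Their counts of satisfied arcs therefore add up to $m+w(S)$.

So the deterministic version satisfies at least $(m+w(S))/2$ arcs. The randomized version satisfies exactly this many on average over $\sigma$, since $\sigma$ and $\bar\sigma$ have the same distribution.

**Step 3: compare with the hidden median cut.** Let $H$ be the set of the first $\lfloor n/2\rfloor$ items of the hidden order if $\varepsilon\le1/2$, and the complement of that set otherwise. A random pair has exactly one item in $H$ with probability
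$$p=\frac{\lfloor n/2\rfloor\lceil n/2\rceil}{\binom n2}\ge\frac12 .$$
Such a pair contributes $|1-2\varepsilon|$ to $w(H)$ in expectation, and other pairs contribute zero. Thus
$$X=\frac{m+w(H)}2=\sum_{a\to b}\frac{1+\mathbf 1_H(a)-\mathbf 1_H(b)}2$$
is a sum of $m$ independent variables in $[0,1]$, and
$$\mathbb EX=\frac{1+p|1-2\varepsilon|}{2}\,m\ge\alpha m .$$

By Step 1, $(m+w(S))/2\ge X$ on every input. Taking expectations proves (a), and Hoeffding's inequality for $X$ proves (b). ∎

The argument never requires $S$ to resemble $H$. This is why it works even when there are too few comparisons to recover the hidden order.

## 3. The original algorithm

### Proof of (d)

For each comparison $a\to b$, the algorithm of [1] creates an arc $(a,b)$ of weight $+1$ and an arc $(b,a)$ of weight $-1$. The total weight going from $T$ to $V\setminus T$ is then exactly $w(T)$. The algorithm finds a cut and orders its two sides independently and uniformly at random, as our randomized version does. It remains to check that its cut is a valid choice of $S$.

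The semidefinite program has a unit vector $x_v$ for each item and a reference unit vector $x_0$. It maximizes the weighted sum, over all created arcs $(a,b)$, of
$$\tfrac14\,(1+x_0\cdot x_a-x_0\cdot x_b-x_a\cdot x_b).$$
The two arcs created by a comparison $a\to b$ together contribute $\frac12(x_0\cdot x_a-x_0\cdot x_b)$. The objective is therefore
$$\frac12\sum_v d(v)\,x_0\cdot x_v .$$
So every optimal solution has $x_v=x_0$ when $d(v)>0$, and $x_v=-x_0$ when $d(v)<0$.

The rounding first replaces the angle $\theta$ between $x_v$ and $x_0$ by $\frac\theta2+\frac\pi4(1-\cos\theta)$. This map fixes $0$ and $\pi$. The rounding then selects the items on the same side of a random hyperplane as $x_0$. With probability one, it selects every item of positive score and no item of negative score. ∎

### Proof of (c)

We only need to control the effect of the random ordering $\sigma$. Set $Y_i=0$ if the $i$-th arc has exactly one end in $S$. Otherwise set $Y_i=1$ if $\sigma$ satisfies that arc, and $Y_i=-1$ if it does not. With $Z=\sum_iY_i$, the number of arcs satisfied by $\sigma_S$ is
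$$\frac{m+w(S)+Z}{2}\ \ge\ X+\frac Z2.\tag{2}$$

Put $N=\min(m,n)$. We show that
$$\Pr[\,|Z|\ge tm\,]\le4e^{-t^3N/350}.\tag{3}$$
Since $\Pr[X\le(\alpha-t/2)m]\le e^{-t^2m/2}\le e^{-t^3N/350}$, statements (2) and (3) give (c).

Let $k=6r$ for a positive integer $r$. Draw indices $i_1,\dots,i_k$ uniformly from $\{1,\dots,m\}$, independently of each other and of everything else. Let $e_j$ be the pair of items in arc $i_j$. Then
$$\mathbb E\,(Z/m)^k=\mathbb E[\,Y_{i_1}\cdots Y_{i_k}].$$

Call $e_j$ *isolated* if it is disjoint from every $e_l$ with $l\ne j$. In that case, swapping its two items in $\sigma$ negates $Y_{i_j}$ and leaves the other factors unchanged. The product then has mean zero, given the input, $S$ and the indices. Hence
$$\mathbb E\,(Z/m)^k\le\Pr[\text{no }e_j\text{ is isolated}].$$

Call $e_j$ *late* if it meets some $e_l$ with $l<j$. We use two facts.

- *If no pair is isolated, at least $2r$ pairs are late.* The pairs that are not late are mutually disjoint. So each of them meets a late pair, and each late pair meets at most two of them.
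- *Given the earlier indices and pairs, $e_j$ is late with probability at most $30r/N$.* The index $i_j$ repeats an earlier index with probability at most $k/m$. Otherwise $e_j$ is a fresh uniform pair, and it contains one of the at most $2k$ earlier items with probability at most $4k/n$.

A union bound over the at most $2^{6r}$ sets of $2r$ positions, followed by Markov's inequality, gives
$$\Pr[\,|Z|\ge tm\,]\le t^{-6r}\,2^{6r}\Bigl(\frac{30r}{N}\Bigr)^{2r}=\Bigl(\frac{240r}{t^3N}\Bigr)^{2r}.$$
Take $r=\lfloor t^3N/480\rfloor$. The probability is then at most $4^{-r}$, which is also trivially true if $r=0$. Finally, $4^{-r}\le 4\cdot4^{-t^3N/480}\le4e^{-t^3N/350}$. This proves (3). ∎

This completes the proof of Theorem 1, and hence of Theorem A.

## 4. Sharpness and variants

The constant $\alpha$ cannot be improved for the original algorithm.

> **Proposition 2.** The expected fraction of comparisons satisfied by the randomized version is at most
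> $$\alpha+\frac1{2n}+\sqrt{\frac n{8m}}.$$
> In particular, it tends to $\alpha$ when $n\to\infty$ and $m/n\to\infty$.

*Proof.* The scores sum to zero, so $w(S)=\frac12\sum_v|d(v)|$. The item of hidden rank $j$ has expected score
$$(1-2\varepsilon)\,m\,(n+1-2j)\Big/\binom n2 .$$
This is nonnegative on $H$ and nonpositive outside $H$, so $\frac12\sum_v|\mathbb E\,d(v)|=\mathbb E\,w(H)$.

Each $d(v)$ is a sum of $m$ independent terms with second moment $2/n$. Hence $\mathbb E|d(v)|\le|\mathbb E\,d(v)|+\sqrt{2m/n}$, and summing over $v$ gives
$$\mathbb E\,w(S)\le p\,|1-2\varepsilon|\,m+\sqrt{mn/2}.$$
Now apply Step 2 and the bound $p\le\frac12+\frac1n$. ∎

Theorem 1 also holds under two other readings of the model in [1].

**An exact fraction of errors.** Suppose exactly $\varepsilon m$ comparisons are reversed, at positions chosen independently of the sampled pairs. Condition on these positions. The arcs are then independent, their pairs are uniform, and $\mathbb E\,w(H)=p|1-2\varepsilon|m$. The proofs use nothing else about the input.

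**Pairs sampled without replacement.** Expectations are unchanged. By [8, Theorem 4], the expectation of a continuous convex function of a sample sum is no larger without replacement than with replacement.

For real $\lambda$, averaging over the independent reversals gives $\mathbb E\,e^{\lambda X}=\mathbb E\exp\bigl(\sum_e g_\lambda(e)\bigr)$, where the sum is over the sampled pairs and $g_\lambda$ is a real function on pairs. So the exponential moments of $X$ do not increase, and Hoeffding's bound for $X$ still holds. In Section 3, excluding the pairs already seen can only lower the probability that a fresh pair is late.
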